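# The curvature problem over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hochschild complex of a category parametrizes curved deformations. The curvature problem asks whether these are Morita equivalent to uncurved ones. For categories with bounded-above cohomology, the answer was known to be yes over $k[[t]]$. We show that over a complete Noetherian local ring it is yes if and only if the ring is regular or its residue field has positive characteristic. We also prove that, in positive residue characteristic, the compactly generated deformations of any such category form a formal moduli problem. This fails in characteristic zero. It does hold for derived categories of schemes in every characteristic, which answers a question of Kurama.

## 1. Introduction

### 1.1. The problem

Everything is $\mathbb Z$-graded. Upper indices are cohomological and lower indices are homological. "Bounded above" refers to cohomological degree, and "generate" means generate as a thick subcategory.

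Let $(B,\mathfrak m,k)$ be a complete Noetherian commutative local ring, possibly Artinian or of mixed characteristic. Call a $B$-module *topologically free* if it is the completion of a free module. Such modules are flat.

A *curved deformation* of a small $k$-linear $A_\infty$-category $\mathcal A$ is a strictly unital curved $A_\infty$-category $\mathcal A_B$ over $B$, with degreewise topologically free morphism spaces, such that $\mathcal A_B/\mathfrak m=\mathcal A$.

Van de Kreeke [Kr] constructs twisted complexes and minimal models for such deformations. We use his twisted complexes $\mathrm{Tw}'\mathcal A_B$. These are finite sums of shifted objects with a degree one endomorphism $\delta$ whose reduction is an ordinary, strictly triangular, twisted complex. Their curvature is $\sum_{n\ge0}\mu^n(\delta,\dots,\delta)$.

The derived category obtained in [Kr] is again curved. To get an ordinary derived category one needs enough objects of curvature zero.

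**Definition.** $\mathcal A_B$ is *Morita uncurvable* if it is a full subcategory of a curved deformation $\mathcal D_B$ that has a set $\mathcal E$ of objects of curvature zero, such that $\mathcal A$ and $\mathcal E$ each generate $\mathcal D_B/\mathfrak m$.

The objects of $\mathcal E$ then span an ordinary $A_\infty$-category over $B$ whose special fibre is Morita equivalent to $\mathcal A$. Deciding when this is possible is the *curvature problem* [KL, LV2].

### 1.2. Results

**Theorem A.** The following conditions on $B$ are equivalent.

1. $B$ is regular, or $\operatorname{char}k>0$.
2. If $H^*\mathcal A(X,X)$ is bounded above for each object $X$, then every curved deformation of $\mathcal A$ over $B$ is Morita uncurvable.
3. Every curved deformation over $B$ of a finite-dimensional graded $k$-algebra is Morita uncurvable.

When (1) holds, each $X$ is replaced by an uncurved twisted complex whose size depends only on $B$ and on the bound for $H^*\mathcal A(X,X)$. When (1) fails, we construct a deformation to which no nonzero perfect module lifts.

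For the second theorem, fix a complete Noetherian local ring $\Lambda$ with residue field $k$. Let $\mathrm{Art}$ be the $\infty$-category of Artinian local animated $\Lambda$-algebras with residue field $k$. Here Artinian means that $\pi_*R$ has finite total length over $\pi_0R$.

A small idempotent complete stable $k$-linear $\infty$-category $\mathcal C$ is *tame* if all its morphism complexes are bounded above. Let $\mathrm{Def}_{\mathcal C}(R)$ be the space of small idempotent complete stable $R$-linear categories $\mathcal C_R$ equipped with an equivalence $\mathcal C_R\otimes_Rk\simeq\mathcal C$. This is Lurie's functor of compactly generated deformations of $\operatorname{Ind}\mathcal C$.

A functor from $\mathrm{Art}$ to spaces is a *formal moduli problem* if it sends $k$ to a point and preserves pullbacks of $\pi_0$-surjections.

**Theorem B.**

1. If $\operatorname{char}k>0$, then $\mathrm{Def}_{\mathcal C}$ is a formal moduli problem for every tame $\mathcal C$.
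2. For any $k$ and any quasi-compact quasi-separated $k$-scheme $Y$, the functor $\mathrm{Def}_{\mathrm{Perf}(Y)}$ is a formal moduli problem.
3. If $\operatorname{char}k=0$ and $A$ is the three-dimensional algebra $H^*(S^2\vee S^3;k)$, then $\mathrm{Def}_{\mathrm{Perf}(A)}$ is not a formal moduli problem.

**Corollary C.** In cases (1) and (2):

- First-order deformations of $\mathcal C$ are classified by $HH^2(\mathcal C)$.
- Let $R\to R'$ be a surjection of ordinary Artinian rings with kernel $k$. A deformation over $R'$ lifts to $R$ if and only if a class in $HH^3(\mathcal C)$ vanishes. The lifts then form a torsor under $HH^2(\mathcal C)$.
- If $HH^2(\mathcal C)$ is finite-dimensional, then $\mathcal C$ has a miniversal formal deformation over $\Lambda$.

In particular, this applies to every smooth proper dg category in characteristic $p$, including its lifts to mixed characteristic.

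### 1.3. Previous results

- Keller and Lowen [KL] showed that first-order Morita deformations inject into $HH^2$ in the bounded-above case. Their example $k[u^{\pm1}]$, with $|u|=2$, shows that surjectivity fails without boundedness. Bijectivity in the bounded-above case had been announced in [GK]. By our results, that statement holds exactly in positive characteristic.
- Lurie [DAG, §5.3] proved that for tame categories the comparison maps for pullbacks are inclusions of connected components. He obtained a formal moduli problem when there are generators with $\operatorname{Ext}^{\ge2}(X,X)=0$.
- Lowen and Van den Bergh [LV2] solved the bounded-above problem over $k[[t]]$ in characteristic zero. Over $k[t]/t^{n+1}$ they treated the deformations that extend to the next order. Blanc, Katzarkov and Pandit [BKP] treated $k[[t]]$ in any characteristic.
- Lowen and Van den Bergh [LV1] proved compact generation for noncommutative deformations of schemes over ordinary Artinian rings.
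- Kurama [Ku] proved that $\pi_0\mathrm{Def}_{\mathrm{Perf}(Y)}$ is a deformation functor on ordinary rings when $Y$ is smooth and proper with $H^0(Y,\wedge^2T_Y)=0$. He asks whether $\mathrm{Def}_{\mathrm{Perf}(Y)}$ is a formal moduli problem [Ku, Remark 11.3].
- Other approaches change the objects being deformed, using filtered derived categories [LL] or complete t-structures [I].

To my knowledge, the classification in Theorem A and parts (1) and (2) of Theorem B are new. Failures of uncurving over $k[t]/t^{n+1}$ were noticed earlier: see the introduction of [LV2], which credits [KL]. I claim no priority for that phenomenon. Theorem A shows that, for bounded-above categories, it occurs over every singular base of residue characteristic zero and over no other base.

We do not treat $\mathbb Z/2$-graded categories. We also leave open the case of general smooth proper categories over singular bases in characteristic zero.

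**Method.** Curvature disappears after base change from $B$ to $k$. But $k$ is usually not a perfect $B$-module, so restricting scalars back to $B$ does not give finite objects. For bounded-above categories it suffices to replace $k$ by a perfect $B$-algebra that agrees with $k$ in a range of degrees. In residue characteristic $p$, such algebras always exist. Pushing generators forward along finite covers is an idea familiar from Toën's work on twisted derived categories [To].

## 2. Finite approximations of the residue field

A dg ring is *strictly commutative* if it is graded commutative and its odd elements square to zero. Let $R=R_{\ge0}$ be such a ring. Assume that $H_0R$ is Noetherian local with residue field $k$, and that each $H_iR$ is finite over $H_0R$.

An *$N$-approximation* over $R$ is a strictly commutative dg $R$-algebra $S=S_{\ge0}$ that is a finite semifree $R$-module and satisfies
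$$S_0=R_0,\qquad H_0S=k,\qquad H_iS=0\quad(1\le i\le N).$$

**Lemma 2.1.** If $R$ is a regular local ring, or if $\operatorname{char}k=p>0$, then $N$-approximations exist for every $N$.

*Proof.* In the regular case, take the Koszul resolution of $k$.

In the second case we use a truncated form of Tate's process of killing cycles [Ta]. First adjoin exterior variables of degree one whose boundaries generate the maximal ideal of $H_0R$. Include among them a variable $e$ with $\partial e=p$, even if $p=0$ in $R$. The result is a finite semifree algebra $S$ with $H_0S=k$.

Let $z\in S_n$ be a cycle, with $n\ge1$. If $n$ is even, let $S'$ be obtained by adjoining an exterior variable with boundary $z$.

If $n$ is odd, adjoin a polynomial variable $x$ of degree $n+1$ with $\partial x=z$, and put
$$w=x^p-ez\,x^{p-1}.$$
This element is homogeneous, central and monic in $x$. Since $z^2=0$, we have $\partial(zx^{p-1})=0$, and hence
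$$\partial w=pz\,x^{p-1}-pz\,x^{p-1}=0.$$
Thus $S'=S[x]/(w)$ is a strictly commutative dg algebra. It is semifree over $S$ on $1,x,\dots,x^{p-1}$.

In both cases $S'$ agrees with $S$ in degrees at most $n$. In degree $n+1$ it has one additional $S_0$-generator, with boundary $z$. So $H_iS'=H_iS$ for $i<n$, and $H_nS'=H_nS/k[z]$, where $k[z]$ denotes the line spanned by the class of $z$.

Each $H_nS$ is finite-dimensional, because $S$ is finite semifree over $R$. Finitely many steps therefore kill $H_1,\dots,H_N$ in turn. ∎

## 3. Removing curvature

We regard the operations $\mu^n$ as degree one maps on shifted morphism spaces and use the Koszul sign rule. A bar denotes reduction modulo $\mathfrak m$.

Let $A_B=\mathcal A_B(X,X)$ and $A=\mathcal A(X,X)$. For a dg $B$-algebra $E$, the tensor product $E\otimes_BA_B$ is a curved $A_\infty$-algebra, functorially in $E$. One multiplies coefficients in $E$ and adds $\partial_E\otimes1$ to $\mu^1$. If $V$ is a finite free complex, strict unitality identifies $\operatorname{End}_B(V)\otimes A_B$ with the endomorphism algebra of the twisted complex $V\otimes X$.

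**Proposition 3.1.** Let $N\ge1$, and suppose $H^iA=0$ for $i\ge N+2$. Let $S$ be an $N$-approximation over $B$. Then there is an uncurved twisted complex $P$, with underlying object $S\otimes_BX$, such that $\bar P$ and $X$ generate the same thick subcategory.

For $B=k[[t]]$ and $S$ the Koszul complex, $P$ is the two-sided cone of [LV2].

*Proof.* For $\beta\in S_{\ge1}\otimes A_B$ of total degree one, put
$$F(\beta)=\partial\beta+\sum_{n\ge0}\mu^n(\beta,\dots,\beta),\qquad
D_\beta a=\partial a+\sum_{i,j\ge0}\mu^{i+j+1}(\beta^{\otimes i},a,\beta^{\otimes j}).$$
The sums are finite because $S_{\ge1}$ is nilpotent. The $A_\infty$-relations and multilinearity give
$$D_\beta F(\beta)=0,\tag{3.1}$$
$$F(\beta+\gamma)=F(\beta)+D_\beta\gamma+(\text{terms containing }\gamma\text{ at least twice}).\tag{3.2}$$
We first solve $F(\beta)=0$.

**Step 1: low degrees.** Since $\partial S_1=\mathfrak m$ and $\mu^0\in\mathfrak mA_B$, there is $\beta\in S_1\otimes A_B^2$ with $\partial\beta=-\mu^0$. Then $F(\beta)\in S_{\ge1}\otimes A_B$.

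Suppose $F(\beta)\in S_{\ge j}\otimes A_B$ with $1\le j\le N$. Let $F_j$ be its component in $S_j\otimes A_B^{j+2}$. The $S_{j-1}$-component of (3.1) says that $\partial F_j=0$. Since $H_jS=0$ and $A_B$ is flat, we have $F_j=-\partial\gamma$ for some $\gamma\in S_{j+1}\otimes A_B^{j+2}$. By (3.2), $F(\beta+\gamma)\in S_{\ge j+1}\otimes A_B$.

We may therefore assume that $F(\beta)\in S_{\ge N+1}\otimes A_B$.

**Step 2: high degrees.** Consider the dg ideals
$$\mathfrak n=\mathfrak m\oplus S_{\ge1},\qquad J=\partial S_{N+1}\oplus S_{\ge N+1},\qquad J^{(r)}=\mathfrak n^rJ.$$
Suppose $F(\beta)\in J^{(r)}\otimes A_B$. By Step 1 this holds for $r=0$.

The quotient $Q=J^{(r)}/J^{(r+1)}$ is a complex of $k$-vector spaces in homological degrees at least $N$. Since $\beta\in\mathfrak n\otimes A_B$, the operator $D_\beta$ induces the ordinary tensor product differential on $Q\otimes_BA_B=Q\otimes_kA$. By (3.1), $F(\beta)$ defines a class in
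$$H^2(Q\otimes_kA)=\bigoplus_{i\ge N}H_iQ\otimes H^{i+2}A=0.$$
So there is $\gamma\in J^{(r)}\otimes A_B$ with $F(\beta)+D_\beta\gamma\in J^{(r+1)}\otimes A_B$. Since $J^{(r)}J^{(r)}\subset J^{(r+1)}$, equation (3.2) gives $F(\beta+\gamma)\in J^{(r+1)}\otimes A_B$.

If $S_{>c}=0$, then $J^{(r)}\subset\mathfrak m^{r-c}S$ for $r\ge c$. The successive corrections therefore converge, and their limit solves $F(\beta)=0$.

**Step 3: the twisted complex.** Left multiplication is a map of dg algebras $\lambda:S\to\operatorname{End}_B(S)$. Twist $S\otimes X$ further by $\lambda(\beta)$, and call the result $P$. Its curvature is $\lambda(F(\beta))=0$.

We check that its reduction is triangular. For any finite-dimensional dg $\bar S$-module $L$, let $L\otimes_\beta X$ denote $L\otimes X$ twisted by the action of $\bar\beta$. Thus $\bar P=\bar S\otimes_\beta X$ and $X=k\otimes_\beta X$.

Filter $L$ by the powers of $\bar S_{\ge1}$. The element $\bar\beta$ raises the filtration, while $\partial_L$ preserves it and lowers homological degree. Choose a homogeneous basis adapted to the filtration, and order it first by filtration and then by decreasing degree. The twisted differential is then strictly triangular. For $L=\bar S$, this basis lifts to a basis of $S$. Hence $P\in\mathrm{Tw}'\mathcal A_B$ and $\bar P\in\operatorname{thick}(X)$.

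**Step 4: generation.** Let $M=\operatorname{Hom}(X,\bar P)$. This is the dg $\bar S$-module $\bar S\otimes A$ with differential $\partial+\mu^1+\rho$, where $\rho$ is $\bar S$-linear and raises the $\bar S$-degree. Naturally in $L$,
$$\operatorname{Hom}(X,L\otimes_\beta X)=L\otimes_{\bar S}M.$$

Choose a contraction of $A$ onto $H^*A$ and extend it $\bar S$-linearly. The perturbation lemma applies to $\rho$, since $\bar S_{\ge1}$ is nilpotent. It gives an $\bar S$-linear homotopy equivalence between $M$ and a dg module with underlying graded module $\bar S\otimes H^*A$. As $H^*A$ is bounded above, filtering by the degrees of the generators shows that the latter module is semifree. Hence $-\otimes_{\bar S}M$ preserves quasi-isomorphisms.

Take a semifree resolution $L\to k$ over $\bar S$. Then
$$L\otimes_{\bar S}M\longrightarrow k\otimes_{\bar S}M=A$$
is a quasi-isomorphism. The class of $\mathrm{id}_X$ therefore lifts to $H^0(L'\otimes_{\bar S}M)$ for some finite semifree submodule $L'\subset L$. This says that $L'\otimes_\beta X\to X$ has a section in the homotopy category. Since $L'\otimes_\beta X$ is a finite extension of shifts of $\bar P$, we obtain $X\in\operatorname{thick}(\bar P)$. ∎

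*Proof of Theorem A, (1)⇒(2)⇒(3).* For each object $X$, Lemma 2.1 and Proposition 3.1 give an uncurved twisted complex $P_X$. Let $\mathcal D_B\subset\mathrm{Tw}'\mathcal A_B$ be the full subcategory on all $X$ and all $P_X$, and take $\mathcal E=\{P_X\}$. This proves (1)⇒(2). Condition (3) is a special case of (2). ∎

## 4. Singular bases in characteristic zero

Suppose that $\operatorname{char}k=0$ and that $B$ is not regular. By Cohen's structure theorem,
$$B=Q/I,\qquad Q=k[[t_1,\dots,t_n]],\qquad 0\ne I\subset\mathfrak q^2,$$
where $\mathfrak q=(t_1,\dots,t_n)$. Choose $f\in I\setminus\mathfrak qI$, and write $f=\sum c_it_i$ with $c_i\in\mathfrak q$. Brackets below are graded commutators.

**Lemma 4.1.** Let $(F,\partial)$ be a finite free $B$-complex with $\partial F\subset\mathfrak mF$. Suppose it has $B$-linear operators $a_i$ of degree $-1$ and $b$ of degree $-2$ such that
$$[\partial,a_i]=t_i,\qquad[\partial,b]=\sum_ic_ia_i.\tag{4.1}$$
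Then $F=0$.

*Proof.* As in Eisenbud's construction of cohomology operators [E], lift the matrices $\partial,a_i,b$ to homogeneous matrices over $Q$. The equations (4.1) then hold modulo $I$. The entries of $\partial$ and the elements $c_i$ lie in $\mathfrak q$, so
$$\partial^2b-b\partial^2=[\partial,[\partial,b]]\equiv\sum_ic_i[\partial,a_i]\equiv f\cdot\mathrm{id}\pmod{\mathfrak qI}.$$
Take the ordinary trace, without signs. This gives $\operatorname{rank}(F)\,f\in\mathfrak qI$. Since $f\notin\mathfrak qI$ and $\operatorname{char}k=0$, the rank is zero. ∎

Define a curved dg algebra
$$A_B=B\cdot1\oplus W,\qquad W=Bu_1\oplus\dots\oplus Bu_n\oplus Bv,\qquad |u_i|=2,\quad|v|=3,$$
with multiplication, differential and curvature given by
$$W\cdot W=0,\qquad du_i=c_iv,\qquad dv=0,\qquad h=\sum_it_iu_i.$$
The axioms hold because $dh=fv=0$ and $d^2=0=[h,-]$. The reduction $A$ is a graded algebra of dimension $n+2$ with zero differential.

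**Proposition 4.2.** Let $M$ be a degreewise topologically free, strictly unital right $A_\infty$-module over $A_B$. If $\bar M$ is perfect over $A$, then $\bar M$ is acyclic.

*Proof.* Let $K$ be the degreewise completion of $\bigoplus_{r\ge0}M\otimes_BW[1]^{\otimes r}$. Its bar differential $D$ has three kinds of terms:

- a module operation applied to an initial segment;
- $d$ applied to one letter;
- insertion of the letter $h$.

The module relations, together with the axioms of $A_B$, say that $D^2=0$.

For $w\in\{u_1,\dots,u_n,v\}$, let $r_w$ apply the dual basis functional $w^*$ to the last letter, with the Koszul sign. Set $r_w=0$ on the summand with no letters. In $[D,r_w]$, all terms cancel except those in which $D$ differentiates the last letter or inserts $h$ at the end. Therefore
$$[D,r_{u_i}]=\pm t_i,\qquad[D,r_v]=\pm\sum_ic_ir_{u_i},$$
with signs independent of $i$. After changing signs, we have operators on $K$ satisfying (4.1).

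The reduction $\bar K$ is the normalized bar complex computing $\bar M\otimes^L_Ak$. Its total cohomology is finite-dimensional because $\bar M$ is perfect.

Identify $K$ with $\bar K\widehat\otimes_kB$ as a graded module, and contract $\bar K$ onto its cohomology. The perturbation lemma converges $\mathfrak m$-adically. It gives a finite free complex $F=H^*(\bar K)\otimes_kB$ with $\partial F\subset\mathfrak mF$, and chain maps $\iota:F\to K$ and $\pi:K\to F$ with $\pi\iota=\mathrm{id}$. The operators $\pi a_i\iota$ and $\pi b\iota$ again satisfy (4.1).

By Lemma 4.1, $F=0$, so $\bar M\otimes_A^Lk=0$. As a left module, $A$ is a finite extension of shifts of $k$. Hence $\bar M\simeq0$. ∎

*Proof of Theorem A, (3)⇒(1).* Suppose that (1) fails. Regard the algebra $A_B$ above as a category with one object $X$, and suppose that $\mathcal D_B$ and $\mathcal E$ exhibit it as Morita uncurvable.

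For $E\in\mathcal E$, the space $\mathcal D_B(X,E)$ is an $A_\infty$-module over $A_B$, because $E$ has no curvature. Its reduction is perfect, because $X$ generates. By Proposition 4.2 the reduction is acyclic, so $E$ is a zero object modulo $\mathfrak m$. Thus $\mathcal E$ cannot generate the nonzero object $X$. ∎

**Example 4.3.** For $B=k[\varepsilon]/\varepsilon^2$ we get $A=H^*(S^2\vee S^3;k)$, with $h=\varepsilon u$ and $du=\varepsilon v$. Let $\eta\in HH^2(A)$ be the class of this deformation. For an $A$-module $M$, the characteristic class $\eta_M\in\operatorname{Ext}^2_A(M,M)$ is the obstruction to lifting $M$; compare [Lo]. Indeed, the undeformed operations on $M[\varepsilon]$ violate the module relations by $\varepsilon$ times a cocycle representing $\eta_M$, and a primitive of this cocycle corrects them. Proposition 4.2 therefore gives
$$\eta_M\ne0\quad\text{for every nonzero perfect }M.\tag{4.2}$$

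## 5. Patching categories

From now on all constructions are derived, and quotient categories are idempotent completed. In this section rings may be Artinian local $E_\infty$-rings with residue field $k$. Write $\mathrm{Cat}_R$ for the $\infty$-category of small idempotent complete stable $R$-linear categories. A bar denotes reduction to $k$.

We use the following standard facts.

**Base change.** The category $\mathcal P\otimes_RR'$ is generated by the images of the objects of $\mathcal P$. Their morphism complexes are obtained by applying $-\otimes_RR'$. Base change commutes with quotient categories.

**Nakayama.** The module $R$ is a finite extension of shifts of $k$. Hence $-\otimes_Rk$ detects zero modules and bounded-above modules.

**Elementary extensions** [DAG, §1.1; BM, §6]. For $R\in\mathrm{Art}$, the map $R\to k$ is a finite composite of maps of the form $R'\times_{k\oplus k[n]}k\to R'$, with $n\ge1$.

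**Milnor patching** [SAG, §16.2]. Suppose
$$R=R_0\times_{R_{01}}R_1,\tag{5.1}$$
where both maps to $R_{01}$ are surjective on $\pi_0$. Then bounded-above $R$-modules are equivalent to compatible triples of bounded-above modules over $R_0,R_1,R_{01}$.

**Lemma 5.1.** Let $\mathcal G$ be a set of objects of $\mathcal P\in\mathrm{Cat}_R$, and let $P\in\mathcal P$. If $\bar P\in\operatorname{thick}(\bar{\mathcal G})$, then $P\in\operatorname{thick}(\mathcal G)$.

*Proof.* In $\mathcal P/\operatorname{thick}(\mathcal G)$, the endomorphism complex of $P$ vanishes after tensoring with $k$. By Nakayama it vanishes. ∎

Fix a tame $\mathcal C$, a square (5.1), and compatible deformations $\mathcal C_i$ over $R_i$, for $i\in\{0,1,01\}$. Put
$$\mathcal P=\mathcal C_0\times_{\mathcal C_{01}}\mathcal C_1\in\mathrm{Cat}_R.$$
The next lemma is essentially contained in [DAG, §5.3].

**Lemma 5.2.**

(a) The functors $\mathcal P\otimes_RR_i\to\mathcal C_i$ and $\mathcal P\otimes_Rk\to\mathcal C$ are fully faithful. They are equivalences if the reductions of the objects of $\mathcal P$ generate $\mathcal C$.

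(b) If the $\mathcal C_i$ come from a deformation $\mathcal C_R$, then $\mathcal C_R\to\mathcal P$ is an equivalence.

(c) If the generation condition in (a) holds for all squares and all compatible triples, then $\mathrm{Def}_{\mathcal C}$ is a formal moduli problem.

*Proof.* (a) Morphism complexes in the $\mathcal C_i$ are bounded above, by Nakayama. Those in $\mathcal P$ are their pullbacks, so full faithfulness is Milnor patching. The last assertion follows from Lemma 5.1 in $\mathcal C_i$.

(b) Tensoring (5.1) with a morphism complex of $\mathcal C_R$ shows that the functor is fully faithful. It is essentially surjective by (a) and Lemma 5.1 in $\mathcal P$.

(c) Forming $\mathcal P$ is right adjoint to the base change functor $\mathrm{Cat}_R\to\lim_i\mathrm{Cat}_{R_i}$. On deformations of $\mathcal C$, the unit is an equivalence by (b), and the counit is an equivalence by (a). ∎

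Let $\mathcal C_R$ be a deformation, let $X\in\mathcal C$, and put $A=\operatorname{End}(X)$. For an Artinian $R$-algebra $T$, let $\mathrm{Lift}(T)$ be the space of lifts of $X$ to $\mathcal C_R\otimes_RT$. By Lemma 5.2(b), $\mathrm{Lift}$ preserves pullbacks of $\pi_0$-surjections. For a connective perfect $k$-module $M$, we therefore have natural equivalences
$$\mathrm{Lift}(k\oplus M)\simeq\Omega\,\mathrm{Lift}(k\oplus M[1])\simeq\Omega^\infty(A\otimes_kM[1]).\tag{5.2}$$
The second equivalence holds because a loop is an automorphism of the trivial lift that reduces to the identity.

## 6. Proof of Theorem B, parts (1) and (3)

### Part (1)

Keep the notation of Lemma 5.2 and fix $X\in\mathcal C$. By Lemma 5.2(c), it suffices to find $P\in\mathcal P$ with $X\in\operatorname{thick}(\bar P)$. Choose $N\ge1$ such that $A=\operatorname{End}(X)$ has $H^iA=0$ for $i\ge N+2$.

The underlying $E_\infty$-ring of the animated ring $R$ is represented by the normalized chains of a simplicial commutative ring. With the shuffle product, this is a strictly commutative dg ring. Lemma 2.1 thus gives a connective $E_\infty$-$R$-algebra $S$, perfect over $R$, with
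$$\pi_0S=k,\qquad\pi_jS=0\quad(1\le j\le N).$$

Put $T_i=S\otimes_RR_i$. These rings are Artinian, they have $\pi_0T_i=k$, and $S=T_0\times_{T_{01}}T_1$. For a diagram $T'_\bullet$ of Artinian $R_\bullet$-algebras, let
$$Z(T'_\bullet)=\lim_i\mathrm{Lift}(T'_i)$$
be the space of compatible lifts of $X$ to the categories $\mathcal C_i\otimes_{R_i}T'_i$.

We claim that $Z(T_\bullet)$ is nonempty. We climb the finite Postnikov tower of $T_\bullet$, starting from $Z(\tau_{\le0}T_\bullet)\simeq *$.

Fix $j\ge1$ and put $M_\bullet=\pi_jT_\bullet$. Postnikov stages are functorially square-zero extensions [HA, §7.4.1]. So, as diagrams of $R_\bullet$-algebras,
$$\tau_{\le j}T_\bullet\simeq\tau_{\le j-1}T_\bullet\times_{k\oplus M_\bullet[j+1]}k.$$
By (5.2) we obtain a fibre sequence
$$Z(\tau_{\le j}T_\bullet)\to Z(\tau_{\le j-1}T_\bullet)\to\Omega^\infty(A\otimes_kC_j[j+2]),\tag{6.1}$$
where $C_j=\lim M_\bullet$ is the complex $M_0\oplus M_1\to M_{01}$ in cohomological degrees $0$ and $1$.

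If $j\le N$, then $C_j$ is acyclic. To see this, consider the exact sequence
$$\pi_jS\to M_0\oplus M_1\to M_{01}\to\pi_{j-1}S\to\pi_{j-1}T_0\oplus\pi_{j-1}T_1.$$
Its first term is zero. Its last map is injective: for $j=1$ it is the diagonal of $k$, and otherwise its source is zero.

If $j>N$, then $\pi_0$ of the last space in (6.1) is
$$(H^{j+2}A\otimes H^0C_j)\oplus(H^{j+1}A\otimes H^1C_j)=0.$$

In both cases the last space in (6.1) is connected, so every point of the middle space lifts. This proves the claim.

We now have compatible lifts of $X$ in the categories $\mathcal C_i\otimes_RS$. Since $S$ is perfect over $R$, restriction of scalars is an $R$-linear functor $\mathrm{Perf}(S)\to\mathrm{Perf}(R)$. It induces compatible functors $\mathcal C_i\otimes_RS\to\mathcal C_i$. Applying them to our lifts gives an object $P\in\mathcal P$.

The reduction $\bar P$ underlies an $\bar S$-module $\widetilde X$ in $\operatorname{Ind}\mathcal C$ with $\widetilde X\otimes_{\bar S}k\simeq X$. Thus $X$ lies in the localizing subcategory generated by $\bar P$. Both objects are compact, so $X\in\operatorname{thick}(\bar P)$. ∎

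### Part (3)

For any $\mathcal C$, the space $\Omega^2\mathrm{Def}_{\mathcal C}(k\oplus k[m])$ consists of the automorphisms of the identity functor of $\mathcal C\otimes(k\oplus k[m])$ that reduce to the identity. Its set of components is $HH^m(\mathcal C)$. So if $\mathrm{Def}_{\mathcal C}$ is a formal moduli problem, then
$$\pi_0\mathrm{Def}_{\mathcal C}(k\oplus k[n])=\pi_0\Omega^2\mathrm{Def}_{\mathcal C}(k\oplus k[n+2])=HH^{n+2}(\mathcal C).\tag{6.2}$$

Take $A$ and $\eta$ from Example 4.3, and suppose that $\mathrm{Def}=\mathrm{Def}_{\mathrm{Perf}(A)}$ is a formal moduli problem. By (6.2), $\eta$ gives a deformation over $k[\varepsilon]/\varepsilon^2$. The reductions of its objects generate $\mathrm{Perf}(A)$, so some nonzero perfect module $M$ lifts to it.

Let $\mathrm{Def}'$ classify deformations together with a lift of $M$. By Lemma 5.2(b), this is also a formal moduli problem. Hence $\eta$ is in the image of the first map in the exact sequence
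$$\pi_2\mathrm{Def}'(k\oplus k[2])\to\pi_2\mathrm{Def}(k\oplus k[2])\to\pi_1\mathrm{Lift}(k\oplus k[2]).$$
The second map evaluates an automorphism of the identity functor on $M$. Up to sign, it is the characteristic map $HH^2(A)\to\operatorname{Ext}^2_A(M,M)$. So $\eta_M=0$, contradicting (4.2). ∎

## 7. Schemes

### 7.1. Objects with prescribed support

Koszul complexes need not lift to a noncommutative deformation. Following Lowen and Van den Bergh [LV1], we replace them by Chevalley–Eilenberg complexes. Over a derived base there are higher obstructions. We kill these by increasing the nilpotency class of the Lie algebra.

**Lemma 7.1.** Let $R\in\mathrm{Art}$. Let $E$ be an associative $R$-algebra such that $O=E\otimes_Rk$ is a discrete commutative ring. For any $f_1,\dots,f_r\in O$, there is a perfect $E$-module whose reduction has support exactly $V(f_1,\dots,f_r)$.

*Proof.* Let $L$ be the free Lie algebra over $\mathbb Z$ on $x_1,\dots,x_r$, each of weight one. Put $\mathfrak g_s=L/L_{>s}$ and $U_s=U(\mathfrak g_s)$. Each $\mathfrak g_s$ is finite free over $\mathbb Z$. There are compatible maps $U_s\to O$ sending $x_i$ to $f_i$.

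Since $O$ is commutative, the adjoint action of $\mathfrak g_s$ on it is trivial. Thus
$$HH^q(U_s,O)=H^q(\mathfrak g_s,O),$$
with trivial coefficients on the right.

*For each $s$ there is $s'\ge s$ such that $H^q(\mathfrak g_s,O)\to H^q(\mathfrak g_{s'},O)$ is zero for all $q\ge2$.* Choose $s'\ge s$ at least as large as every weight occurring in $\wedge^*\mathfrak g_s$. The map preserves weights. In weights at most $s'$, the Chevalley–Eilenberg complexes of $\mathfrak g_{s'}$ and $L$ agree. Finally, $H^q(L,O)=0$ for $q\ge2$, because $U(L)$ is a free associative algebra. This proves the assertion.

Factor $R\to k$ into elementary extensions. Tensoring with $E$ factors $E\to O$ into finitely many maps
$$E'\times_{O\oplus O[n]}O\longrightarrow E',\qquad n\ge1.$$
Consider a map of associative $\mathbb Z$-algebras $U_s\to E'$ over $O$. The obstruction to lifting it is the induced derivation into $O[n]$, which is a class in $HH^{n+1}(U_s,O)$. By the assertion above, this class vanishes after increasing $s$. After finitely many steps we obtain, for some $s$, a map $U_s\to E$ lifting $U_s\to O$.

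Set $K=\mathbb Z\otimes_{U_s}E$. The Chevalley–Eilenberg resolution of $\mathbb Z$ is finite free, so $K$ is perfect. Its reduction is
$$\bar K=C\otimes_{\mathbb Z[x_1,\dots,x_r]}O,\qquad C=\mathbb Z\otimes_{U_s}\mathbb Z[x_1,\dots,x_r].$$

The homology of $C$ is $H_*([\mathfrak g_s,\mathfrak g_s],\mathbb Z)$, which lives in finitely many weights. Each $x_i$ raises weight, and so acts nilpotently on it. Hence $\bar K$ vanishes wherever some $f_i$ is invertible.

At a point $y\in V(f_1,\dots,f_r)$, the fibre of $\bar K$ computes $H_*(\mathfrak g_s,\kappa(y))$ with trivial coefficients. This is nonzero in degree zero. ∎

### 7.2. Gluing

Let $Y$ be quasi-compact and quasi-separated. All open subsets below are quasi-compact, and all closed subsets have quasi-compact complement. We use three standard results.

- $\mathrm{Perf}_Z(Y)$ has a single generator [R, Theorem 6.8].
- If $Y$ is affine, every perfect complex with support $Z$ generates $\mathrm{Perf}_Z(Y)$ [Th].
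- For $U\subset Y$ open, the idempotent completed quotient $\mathrm{Perf}_Z(Y)/\mathrm{Perf}_{Z\setminus U}(Y)$ is $\mathrm{Perf}_{Z\cap U}(U)$ [TT, §5].

Say that a category with a reduction functor to $\mathrm{Perf}(Y)$ *has supported generators* if, for each closed $Z$, it has an object whose reduction generates $\mathrm{Perf}_Z(Y)$.

**Proposition 7.2.** In the situation of Lemma 5.2, let $\mathcal C=\mathrm{Perf}(Y)$. If the $\mathcal C_i$ have supported generators, then so does $\mathcal P$.

*Proof.* **Localization.** For $U\subset Y$ open, let $\mathcal C_i(U)$ be the quotient of $\mathcal C_i$ by the objects whose reductions vanish on $U$. By Lemma 5.1, that subcategory is generated by any supported generator for $Y\setminus U$. Hence the $\mathcal C_i(U)$ are compatible deformations of $\mathrm{Perf}(U)$.

The functor
$$\mathcal C_i(U\cup V)\to\mathcal C_i(U)\times_{\mathcal C_i(U\cap V)}\mathcal C_i(V)\tag{7.1}$$
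is an equivalence. Indeed, tensoring with $k$ commutes with pullbacks of morphism complexes. By Zariski descent, the reduction of the right side therefore embeds fully faithfully in $\mathrm{Perf}(U\cup V)$. So (7.1) is fully faithful by Nakayama, and essentially surjective by Lemma 5.1.

Put $\mathcal P(U)=\lim_i\mathcal C_i(U)$. These categories also satisfy (7.1). By Lemma 5.2(a), $\mathcal P(U)\otimes_Rk$ embeds fully faithfully in $\mathrm{Perf}(U)$. We show that every $\mathcal P(U)$ has supported generators. As in Bondal–Van den Bergh [BV], we induct on the number of affines needed to cover $U$.

**The affine case.** Let $V=\operatorname{Spec}O$. Apply (5.2) to $X=\mathcal O_V$. For $n\ge1$, the space $\mathrm{Lift}(k\oplus k[n])=\Omega^\infty O[n+1]$ is simply connected. By induction on elementary extensions, the space of lifts of $\mathcal O_V$ to each $\mathcal C_i(V)$ is nonempty and connected.

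So $\mathcal O_V$ lifts to an object $G\in\mathcal P(V)$. Its endomorphism algebra $E$ satisfies $E\otimes_Rk=O$. Lemma 7.1 now gives supported generators in $\mathrm{Perf}(E)=\operatorname{thick}(G)\subset\mathcal P(V)$.

**The induction step.** Write $U=U'\cup V$, where $V$ is affine and the assertion holds for $U'$. Let $Z\subset U$ be closed, and put $W=Z\setminus U'\subset V$. Choose supported generators
$$P'\in\mathcal P(U')\text{ for }Z\cap U',\qquad K\in\mathcal P(V)\text{ for }Z\cap V,\qquad K_W\in\mathcal P(V)\text{ for }W.$$
By Lemma 5.1, $K_W\in\operatorname{thick}(K)$. Consider the restriction functor
$$\operatorname{thick}(K)/\operatorname{thick}(K_W)\longrightarrow\mathcal P(U'\cap V).$$
Its reduction is the equivalence onto $\mathrm{Perf}_{Z\cap U'\cap V}(U'\cap V)$ quoted above. So it is fully faithful by Nakayama. By Lemma 5.1, its image contains $Q=P'|_{U'\cap V}$.

Thus $Q$ is a retract of an object of the Verdier quotient before idempotent completion. The cone of the complementary idempotent is $Q\oplus Q[1]$. This object is therefore the restriction of an object of $\operatorname{thick}(K)$.

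Using (7.1), glue that object to $P'\oplus P'[1]$. We obtain $P\in\mathcal P(U)$ whose reduction is supported on $Z$. Also glue $K_W$ to the zero object on $U'$, obtaining $P_W\in\mathcal P(U)$.

The object $\bar P_W$ generates $\mathrm{Perf}_W(U)=\mathrm{Perf}_W(V)$. The object $\bar P$ generates the quotient $\mathrm{Perf}_Z(U)/\mathrm{Perf}_W(U)$. Hence $P\oplus P_W$ is a supported generator for $Z$. Taking $U=Y$ finishes the proof. ∎

*Proof of Theorem B(2).* The category $\mathrm{Perf}(Y)$ is tame. We first show that each of its deformations has supported generators, by induction on the number of elementary extensions.

Over $k$ this is the first result quoted above. Suppose $R=R'\times_{k\oplus k[n]}k$, and let $\mathcal C_R$ be a deformation. Its base changes to $R'$ and $k$ have supported generators by induction, and hence so does its base change to $k\oplus k[n]$. Proposition 7.2 and Lemma 5.2(b) show that $\mathcal C_R$ has supported generators.

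Proposition 7.2 therefore applies to every square (5.1) and every compatible triple. Taking $Z=Y$ verifies the hypothesis of Lemma 5.2(c). ∎

*Proof of Corollary C.* The first assertion is (6.2) with $n=0$. A surjection $R\to R'$ with kernel $k$ is an elementary extension with $n=1$. It gives a fibre sequence
$$\mathrm{Def}_{\mathcal C}(R)\to\mathrm{Def}_{\mathcal C}(R')\to\mathrm{Def}_{\mathcal C}(k\oplus k[1]).$$
By (6.2), the base has $\pi_0=HH^3(\mathcal C)$ and $\pi_1=HH^2(\mathcal C)$. This proves the second assertion. On ordinary Artinian rings, $\pi_0$ of a formal moduli problem satisfies Schlessinger's conditions (H1) and (H2). If its tangent space is finite-dimensional, it therefore has a hull [S]. ∎
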